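# A short direct proof of scattering for the radial defocusing NLS with bounded critical norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Miao and Yang proved that a radial solution of the defocusing $\dot H^s$-critical nonlinear Schrödinger equation, with $d\ge4$ and $0<s<\frac12$, is global and scatters if it stays bounded in $\dot H^s$. We give a direct proof that uses no concentration compactness, stability theory or fractional chain rule. The proof covers all $d\ge3$ and $0<s\le\frac12$ without case distinctions, and it gives an explicit spacetime bound.

## 1. Introduction

Let $d\ge3$, $0<s\le\frac12$, $p=\frac4{d-2s}$ and $m=\frac{(d+2)p}2$. Consider
$$(i\partial_t+\Delta)u=F(u):=|u|^pu,\qquad x\in\mathbb R^d.$$
A *solution* on an interval $I$ is a function that obeys Duhamel's formula and lies in $C(J;\dot H^s)\cap L^m(J\times\mathbb R^d)$ for every compact $J\subset I$. Put
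$$S_J=\int_J\int_{\mathbb R^d}|u|^m\,dx\,dt .$$

**Theorem.** *Let $u$ be a radial maximal-lifespan solution on $I$ with $\sup_{t\in I}\|u(t)\|_{\dot H^s}\le A$, where $A\ge2$. Then $I=\mathbb R$,*
$$S_{\mathbb R}\le\exp(A^{C}),\qquad C=C(d,s),$$
*and there are $u_\pm\in\dot H^s$ with $\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^s}\to0$ as $t\to\pm\infty$.*

**Previous results.** With an unspecified function of $A$ in place of $\exp(A^C)$, the theorem for $s<\frac12$ is due to Murphy [M2] when $d=3$ and to Gao–Miao–Yang [GMY] when $d\ge4$. For $s=\frac12$ it is due to Kenig–Merle [KM] and Murphy [M1], who do not need radial symmetry. All these proofs rule out a minimal counterexample.

The proof in [GMY], modelled on Tao–Visan–Zhang [TVZ], is the only one I know in its range. It first constructs an almost periodic solution by stability theory and concentration compactness. It then excludes that solution by a frequency-localized Morawetz estimate and a gain of regularity. These last two steps rest on weighted Strichartz estimates with fractional derivatives, weighted radial Sobolev inequalities, and fractional product and chain rules.

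Direct or quantitative arguments exist for other problems, including a radial energy-supercritical equation [Bu] and the two-dimensional mass-critical equation [W]. The recent results [SZ, MMSZ] need no a priori bound, but require more than critical regularity.

**What is new.** The proof below needs none of the machinery just listed. Apart from textbook inequalities, it uses only the ordinary Strichartz estimates. To my knowledge the explicit bound is also new.

The main step is to solve
$$(i\partial_t+\Delta)z=P_{>1}F(P_{\le1}u+z),\qquad z(t_0)=0,$$
and write $u=v+w$ with $v=P_{\le1}u+z$. The remainder $w$ has only high frequencies, and its forcing term is $O((|u|^p+|v|^p)|w|)$. If $u$ does not concentrate above frequency $1$, a small $w$ therefore stays small. The function $v$ has finite energy and solves the original equation up to a small smooth error. The usual Morawetz and energy identities apply to it, with no commutators to estimate. An induction on the frequency then finishes the proof.

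**Sources of ideas.** The auxiliary equation is adapted from Goubet's work on the damped NLS [G], and is related to Bourgain's high–low method [B1]. Combining radial decay [S] with the gradient term in the Morawetz identity [LS], and using the energy to prevent a frequency cascade, comes from [TVZ, GMY]. The final count is a version of the argument of Bourgain [B2] and Tao [T] that only boundedly many scales can be occupied at one time.

## 2. Notation and standard facts

Implicit constants depend only on $d$ and $s$. We write $\|\cdot\|_\rho$ for the $L^\rho_x$ norm and $L^\gamma L^\rho$ for $L^\gamma_tL^\rho_x$. Set
$$q=\frac{2d}{d-2s}=\frac{dp}2,\qquad r=\frac{2d}{d-2},\qquad r'=\frac{2d}{d+2},\qquad \omega(x)=\langle x\rangle^{2/3}.$$
Then $p\le2$ and $2<q\le\frac{2d}{d-1}<p+2<r$. We often use
$$|F(f)-F(g)|\lesssim(|f|^p+|g|^p)|f-g|,\qquad \big\||f|^pg\big\|_{r'}\le\|f\|_q^p\|g\|_r. \tag{1}$$

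The letters $M,N$ denote elements of $2^{\mathbb Z}$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le N}$ have symbol $\chi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$.

Besides the Sobolev, Hardy and Bernstein inequalities and Mikhlin's theorem, we quote three linear facts.

**Strichartz estimates [KT].** Call $(\gamma,\rho)$ admissible if $2\le\gamma\le\infty$ and $\frac2\gamma+\frac d\rho=\frac d2$. The space $X=L^\infty L^2\cap L^2L^r$ embeds in every admissible $L^\gamma L^\rho$. If $(i\partial_t+\Delta)\phi=G_1+G_2$ and the pairs $(\gamma_j,\rho_j)$ are admissible, then
$$\|\phi\|_X\lesssim\|\phi(t_0)\|_2+\sum_j\|G_j\|_{L^{\gamma_j'}L^{\rho_j'}}.$$

**Refined Sobolev inequality** (Gérard–Meyer–Oru; see [BCD, Ch. 1–2]).
$$\|f\|_q\lesssim\|f\|_{\dot H^s}^{2/q}\Big(\sup_MM^{-2/p}\|P_Mf\|_\infty\Big)^{1-2/q}. \tag{2}$$

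**Differences [BCD, Ch. 1–2].** Let $D_yf=f(\cdot+y)-f$. For $f\in\dot H^s$ and $\phi\in L^\infty\dot H^s$,
$$\|f\|_{\dot H^s}^2\sim\int\|D_yf\|_2^2\frac{dy}{|y|^{d+2s}},\qquad \|\phi\|_{L^mL^m}^2\lesssim\int\|D_y\phi\|_X^2\frac{dy}{|y|^{d+2s}}. \tag{3}$$
The second bound follows from the embedding $\dot B^s_{\rho,2}\subset L^m$, where $\frac1\rho=\frac1m+\frac sd$, and Minkowski's inequality, since $(m,\rho)$ is admissible.

We also use the usual local theory. Its proof is in the appendix.

**Lemma 1.** *Let $u$ be a solution on $I$.*

1. *If $t_0\in J\subset I$ and $S_J<\infty$, then $\|D_yu\|_{X(J)}\le C(S_J)\|D_yu(t_0)\|_2$ and $P_{>1}u\in X(J)$.*
2. *If $u$ has maximal lifespan and $S_I<\infty$, then $I=\mathbb R$ and $u$ scatters in both time directions.*

## 3. Three elementary estimates

Radial symmetry enters only through the next lemma. Let $\kappa(x)=\langle x\rangle^{-d-1}$.

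**Lemma 2.** *Let $f$ be radial. If $f\in\dot H^s$ and $\hat f$ is supported in $\{|\xi|\le2\}$, then*
$$\big\|\omega|f|^p\big\|_d\lesssim\big(\|f\|_{\dot H^s}^{3}\|\nabla f\|_2\big)^{p/4}. \tag{4}$$
*If instead $f\ge0$, then*
$$\|\omega\,(\kappa*f)\|_2\lesssim\|f\|_{r'},\qquad \|\kappa*f\|_r\lesssim\|\omega^{-1}f\|_2. \tag{5}$$

*Proof.* Put $Q=\|f\|_{\dot H^s}\|\nabla f\|_2$. By Cauchy–Schwarz and Hardy,
$$|x|^{d-1-s}|f(x)|^2\le2\int_{|x|}^\infty|f||f'|\,\sigma^{d-1-s}\,d\sigma\lesssim\big\||x|^{-s}f\big\|_2\|\nabla f\|_2\lesssim Q.$$
The Fourier support also gives $\|f\|_\infty^2\lesssim\|f\|_{\dot H^{(1+s)/2}}^2\le Q$. Since $\frac p4(d-1-s)=\frac{d-1-s}{d-2s}\ge\frac23$, we obtain $\omega|f|^{p/2}\lesssim Q^{p/4}$. Combining this with $\||f|^{p/2}\|_d=\|f\|_q^{p/2}\lesssim\|f\|_{\dot H^s}^{p/2}$ proves (4).

For (5), let $\|f\|_{r'}=1$ and $g=\kappa*f$, so that $\|g\|_{r'}\lesssim1$. The function $g$ is radial, and $g(x')\sim g(x)$ when $|x-x'|\le1$. Integrating over the shell $|x|\le|x'|\le|x|+1$ gives $\langle x\rangle^{d-1}g(x)^{r'}\lesssim1$. Hence
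$$g^{2-r'}\lesssim\langle x\rangle^{-2(d-1)/d}\le\omega^{-2},\qquad\text{so}\qquad \int\omega^2g^2\lesssim\int g^{r'}\lesssim1.$$
The second bound in (5) is the dual of the first. ∎

Next we record the Morawetz and energy inequalities with a forcing term. Write
$$\phi^\sharp=|\nabla\phi|+\frac{|\phi|}{\langle x\rangle},\qquad E(\phi)=\int\frac{|\nabla\phi|^2}2+\frac{|\phi|^{p+2}}{p+2}\,dx.$$
Let $\mathcal W=W^{1,p+2}$ and $\mathcal W_*=W^{1,(p+2)'}$. Sobolev embedding gives $\mathcal W_*\subset L^2$. By the ordinary chain rule and Hölder, $F:\mathcal W\to\mathcal W_*$ is continuous and
$$\|F(f)\|_{\mathcal W_*}\lesssim\|f\|_{p+2}^p\|f\|_{\mathcal W}. \tag{6}$$

**Lemma 3.** *Let $J$ be compact and $\mu\in\{0,1\}$. Suppose that $(i\partial_t+\Delta)\phi=\mu F(\phi)+G$ on $J$, with $\phi\in C(J;\dot H^{1/2}\cap\dot H^1)\cap L^2\mathcal W$ and $G\in L^2\mathcal W_*$. Then*
$$\|\omega^{-1}\phi^\sharp\|_{L^2L^2}^2\lesssim\|\phi\|_{L^\infty\dot H^{1/2}}^2+\int_J\!\int|G|\,\phi^\sharp. \tag{7}$$
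*If $\mu=1$, then for $t,t_0\in J$,*
$$E(\phi(t))\le E(\phi(t_0))+\int_J\!\int\big(|\nabla G||\nabla\phi|+|G||\phi|^{p+1}\big). \tag{8}$$

*Proof.* We first reduce to smooth $\phi$. Let $\Pi_N=P_{\le N}-P_{\le1/N}$. The function $\Pi_N\phi$ lies in $H^1(J;H^k)$ for every $k$. It solves the same equation with forcing
$$G_N=\Pi_NG+\mu\big(\Pi_NF(\phi)-F(\Pi_N\phi)\big).$$
As $N\to\infty$, we have $\Pi_N\phi\to\phi$ in the stated spaces. By (6) and dominated convergence, $F(\Pi_N\phi)\to F(\phi)$ and $G_N\to G$ in $L^2\mathcal W_*\subset L^2L^2$. Thus every term in (7) and (8) passes to the limit, and we may assume $\phi\in H^1(J;H^k)$ for all $k$.

Inequality (8) now follows from
$$\frac d{dt}E(\phi)=\operatorname{Im}\int\big(\nabla\bar\phi\cdot\nabla G+\overline{F(\phi)}\,G\big).$$

For (7), let $R\ge1$ and $a=(R^2+|x|^2)^{1/2}$. Then $|\nabla a|\le1$, the Hessian satisfies $R^2a^{-3}\le\nabla^2a\le a^{-1}$, and
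$$-\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)R^2}{a^5}+\frac{15R^4}{a^7}.$$
The Morawetz identity for $\mathcal M=2\operatorname{Im}\int\bar\phi\,\nabla a\cdot\nabla\phi$ reads
$$\mathcal M'=\int\Big(4\sum_{j,k}a_{jk}\,\partial_j\bar\phi\,\partial_k\phi-\Delta^2a\,|\phi|^2+\frac{2p\mu}{p+2}\Delta a\,|\phi|^{p+2}\Big)+2\operatorname{Re}\int\bar G\,(2\nabla a\cdot\nabla\phi+\phi\,\Delta a).$$
Multiplication by $\nabla a$ is bounded on $L^2$ and, by Hardy, on $\dot H^1$, uniformly in $R$. By interpolation it is bounded on $\dot H^{1/2}$, so $|\mathcal M|\lesssim\|\phi\|_{\dot H^{1/2}}^2$.

The three terms in the first integral are nonnegative. Integrating in time therefore bounds
$$\int_J\int_{|x|\le R}\big(R^{-1}|\nabla\phi|^2+R^{-3}|\phi|^2\big)$$
by a constant times the right side of (7). Multiply by $R^{-1/3}$ and sum over $R=1,2,4,\dots$ ∎

The case $\mu=0$ gives the weak form of local smoothing that we need.

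**Lemma 4.** *Suppose that $(i\partial_t+\Delta)w=P_{>1}H$ on a compact interval containing $t_0$, and that $\hat w(t_0)$ is supported in $\{|\xi|\ge1\}$. Then*
$$\|w\|_X+\|\omega^{-1}w\|_{L^2L^2}\lesssim\|w(t_0)\|_2+\|H\|_{L^2L^{r'}}.$$

*Proof.* Strichartz bounds the first term. For the second, by density we may take $w(t_0)$ and $H$ to be Schwartz.

Let $T_j=\partial_j\Delta^{-1}P_{>1/2}$. Then $w=\sum_j\partial_jT_jw$. By Mikhlin's theorem, $T_j$ and $\nabla T_j$ are bounded on $L^\rho$ for $1<\rho<\infty$. Applying (7) to each $T_jw$ with $\mu=0$ gives
$$\|\omega^{-1}w\|_{L^2L^2}^2\lesssim\|w\|_{L^\infty L^2}^2+\|H\|_{L^2L^{r'}}\|w\|_{L^2L^r}.$$
Now use the bound on $\|w\|_X$. ∎

## 4. Quiet intervals and active frequencies

From now on $u$ is as in the theorem, and $J$ denotes a compact subinterval of $I$. Let $\delta=\delta(d,s)>0$ be sufficiently small. Implicit constants never depend on $\delta$. Define $\eta,\beta,\tau,\varepsilon\in(0,1)$ by
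$$A^{2/q}\eta^{1-2/q}=\delta,\qquad \beta=\delta^4A^{-3},\qquad \tau=\delta^pA^{-p},\qquad \varepsilon=(\delta\beta\eta)^2A^{-3}.$$

Call $J$ **$N$-quiet** if
$$\|P_Mu(t)\|_\infty\le\eta M^{2/p}\quad\text{for all }M>N\text{ and all }t\in J.$$
On such an interval, (2) gives
$$\|P_{>N}u\|_{L^\infty L^q}\lesssim\delta. \tag{9}$$
Call $J$ **$N$-short** if it is $N$-quiet and $|J|\le\tau N^{-2}$.

Call the frequency $N$ **active at time $t$** if
$$c_N(t):=N^s\big\|\min(|\xi|/N,1)\,\hat u(t)\big\|_2>\varepsilon.$$
Since $0<s<1$, we have $\sum_NN^{2s}\min(|\xi|/N,1)^2\lesssim|\xi|^{2s}$, and so $\sum_Nc_N(t)^2\lesssim A^2$. Hence there is an integer $B\lesssim A^2\varepsilon^{-2}$ such that
$$\text{at each time, at most }B\text{ frequencies are active.} \tag{10}$$

The scaling $u\mapsto M^{2/p}u(M^2t,Mx)$ preserves $A$ and $S$. It replaces $N$ by $MN$ in each of these definitions.

**Lemma 5.** *There is $S_0\lesssim A^m$ such that $S_J\le S_0$ whenever $J$ is $N$-short.*

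*Proof.* Rescale so that $N=1$, and fix $t_0\in J$. By Bernstein, $|u|^p\lesssim A^p+|P_{>1}u|^p$. Using (1), split $D_yF(u)$ accordingly into a part in $L^1L^2$ and a part in $L^2L^{r'}$. Strichartz and (9) give
$$\|D_yu\|_X\lesssim\|D_yu(t_0)\|_2+(\tau A^p+\delta^p)\|D_yu\|_X.$$
The last term is finite by Lemma 1, and it can be absorbed because $\tau A^p=\delta^p$. Now (3) gives $\|u\|_{L^mL^m}\lesssim A$. ∎

## 5. The splitting

This is the main step. There is no restriction on the length of $J$.

**Proposition 6.** *Suppose that $J$ is $1$-quiet and $c_1(t_0)\le\varepsilon$ for some $t_0\in J$. Then $u=v+w$ on $J$, where $v$ and $w$ are radial and*
$$\sup_{t\in J}\big(E(v(t))^{1/2}+\|w(t)\|_2\big)\lesssim\delta\beta\eta, \tag{11}$$
$$\|\omega^{-1}\nabla v\|_{L^2L^2}+\|\omega^{-1}w\|_{L^2L^2}\lesssim A,\qquad \|F(u)-F(v)\|_{L^2L^{r'}}\lesssim\varepsilon. \tag{12}$$

*Proof.* **Step 1: construction.** Let $\ell=P_{\le1}u$. Since $s\le\frac12$, this function is continuous in time with values in $\dot H^{1/2}\cap\dot H^1\cap\mathcal W$, with norm $O(A)$. Solve
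$$(i\partial_t+\Delta)z=P_{>1}F(\ell+z),\qquad z(t_0)=0.$$

This problem is energy-subcritical, and Kato's contraction argument [K] applies as follows. Let $(\gamma,p+2)$ be admissible, so that $\gamma>2$. Starting at a time $t_1$, take the ball of radius $R=C(A+\|z(t_1)\|_{H^1})$ in $L^\infty H^1\cap L^\gamma\mathcal W$, with the metric of $L^\gamma L^{p+2}$. By (1), (6) and Strichartz, the Duhamel map is a contraction of this ball on an interval of length $T\le1$, provided $T^{1-2/\gamma}R^p$ is small.

So $z\in C_tH^1\cap L^\gamma_{\rm loc}\mathcal W$ exists near $t_0$, and it continues within $J$ as long as its $H^1$ norm stays bounded. It is radial, with Fourier support in $\{|\xi|\ge1\}$.

Set
$$v=\ell+z,\qquad w=P_{>1}u-z,\qquad H=F(u)-F(v),\qquad G=P_{\le1}H.$$
Then $u=v+w$, and
$$(i\partial_t+\Delta)w=P_{>1}H,\qquad (i\partial_t+\Delta)v=F(v)+G.$$

Consider the continuous function $b(t)=\|\nabla v(t)\|_2+\|w(t)\|_2$. By Plancherel,
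$$c_1\le b,\qquad \|\nabla\ell\|_2\le2c_1\le2b,\qquad \|z\|_{H^1}\lesssim\|\nabla z\|_2\le3b. \tag{13}$$
At time $t_0$ we have $\|\nabla v\|_2\le2\varepsilon$ and $\|w\|_2\le\varepsilon$, so $b(t_0)<\beta/2$.

It suffices to prove (11) and (12) on every compact interval $J'\subset J$ containing $t_0$ on which $z$ exists and $b\le\beta$. Indeed, (11) improves this bound to $b\le\beta/2$. Continuity and (13) then allow us to take $J'=J$. All spacetime norms below are over $J'$.

**Step 2: the remainder stays small.** By (1),
$$|H|\lesssim\big(|\ell|^p+|P_{>1}u|^p+|z|^p\big)|w|.$$
Lemma 1 and $z\in C_tH^1$ give $w\in L^2L^r$, so $\|H\|_{L^2L^{r'}}$ is finite. By (4), (9) and (13),
$$\big\|\omega|\ell|^p\big\|_d\lesssim(A^3\beta)^{p/4}=\delta^p,\qquad \|P_{>1}u\|_q+\|z\|_q\lesssim\delta.$$
Since $\frac1{r'}=\frac1d+\frac12$, Hölder's inequality and Lemma 4 yield
$$\|H\|_{L^2L^{r'}}\lesssim\delta^p\big(\|\omega^{-1}w\|_{L^2L^2}+\|w\|_{L^2L^r}\big)\lesssim\delta^p\big(\varepsilon+\|H\|_{L^2L^{r'}}\big).$$
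Absorbing the last term and using Lemma 4 again, we get
$$\|H\|_{L^2L^{r'}}+\|w\|_X+\|\omega^{-1}w\|_{L^2L^2}\lesssim\varepsilon. \tag{14}$$

The kernel of $P_{\le1}$ is Schwartz, so $|G|+|\nabla G|\lesssim\kappa*|H|$. Sobolev embedding and (5) give
$$\|\omega G\|_{L^2L^r}\lesssim\big\|\omega(|G|+|\nabla G|)\big\|_{L^2L^2}\lesssim\varepsilon. \tag{15}$$
Also $G\in L^2\mathcal W_*$ by Bernstein, so Lemma 3 applies to $v$.

**Step 3: Morawetz.** We have $\|v\|_{\dot H^{1/2}}+\|v\|_q\lesssim A+\|z\|_{H^1}\lesssim A$. The quantity $\Lambda=\|\omega^{-1}v^\sharp\|_{L^2L^2}$ is finite by Hardy's inequality. By (7) and (15),
$$\Lambda^2\lesssim A^2+\varepsilon\Lambda,\qquad\text{so}\qquad\Lambda\lesssim A.$$
Together with (14), this proves (12).

**Step 4: energy.** Since $\int|v|^{p+2}\le\|v\|_q^p\|v\|_r^2$, we have $E(v(t_0))\lesssim A^p\varepsilon^2$. Sobolev embedding gives $\|\omega^{-1}v\|_{L^2L^r}\lesssim\Lambda$. By (8), Hölder and (15),
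$$
\begin{aligned}
E(v(t))&\lesssim A^p\varepsilon^2+\|\omega\nabla G\|_{L^2L^2}\,\Lambda+\|\omega G\|_{L^2L^r}\|v\|_{L^\infty L^q}^p\|\omega^{-1}v\|_{L^2L^r}\\
&\lesssim A^{p+1}\varepsilon\le A^3\varepsilon=(\delta\beta\eta)^2.
\end{aligned}
$$
Together with (14), this proves (11). ∎

## 6. Induction on the frequency

The proposition lets us lower the frequency above which an interval is quiet.

**Lemma 7.** *There is $K$ with $1\le K\le\exp(A^C)$ such that the following holds for every $N$-quiet interval $J$.*

1. *If $N$ is inactive at some time in $J$, then $J$ is $N/2$-quiet.*
2. *In any case, $J$ is a union of at most $K$ compact intervals, each of which is $N$-short or $N/2$-quiet.*

*Proof.* (1) Rescale so that $N=1$. By Bernstein and (11),
$$\|P_1u(t)\|_\infty\lesssim c_1(t)\le\|\nabla v(t)\|_2+\|w(t)\|_2\lesssim\delta\eta\qquad(t\in J).$$
For small $\delta$ this gives $\|P_1u(t)\|_\infty\le\eta$, as required.

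(2) Fix $t_0\in J$. By (10), one of $N,2N,\dots,2^BN$ is inactive at $t_0$. Rescale so that this frequency is $1$. Then $2^{-B}\le N\le1$, the interval $J$ is $1$-quiet, and Proposition 6 applies.

Put $\theta(t)=\|P_Nu(t)\|_\infty$. Bernstein gives $\theta\lesssim N^{-1}\|\nabla P_{\le2}u\|_r$, and we have $|\nabla P_{\le2}u|\lesssim\kappa*(|\nabla v|+|w|)$. Hence (5) and (12) give
$$\int_J\theta^2\,dt\lesssim A^2N^{-2}. \tag{16}$$

Next, write the equation as
$$i\partial_tP_Nu=-\Delta P_Nu+P_NF(v)+P_N\big(F(u)-F(v)\big).$$
By Bernstein and (11), the first two terms on the right are bounded in $L^\infty_x$ by a constant times $c_1(t)+\|v\|_{p+2}^{p+1}\lesssim1$. By Bernstein and (12), the third is $O(1)$ in $L^2L^\infty$. Therefore
$$|\theta(t)-\theta(t')|\lesssim|t-t'|^{1/2}\qquad\text{when }|t-t'|\le1. \tag{17}$$

Let $\lambda=\eta N^{2/p}$ and $h=\tau\lambda^2$. Every subinterval of $J$ of length at most $h$ is $N$-short. By (17), $\theta$ varies on such a subinterval by at most $C\tau^{1/2}\lambda\le\lambda/2$.

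If $|J|\le h$ we are done. Otherwise cut $J$ into pieces with lengths between $h/2$ and $h$. Call a piece *bad* if $\theta>\lambda$ somewhere on it. Then $\theta\ge\lambda/2$ throughout each bad piece. By (16), the number $k$ of bad pieces satisfies
$$k\lesssim\frac{A^2N^{-2}}{h\lambda^2}\le A^2\tau^{-1}\eta^{-4}\,2^{(2+8/p)B}.$$
The other pieces merge into at most $k+1$ intervals on which $\theta\le\lambda$. These intervals are $N/2$-quiet. Finally, $\tau^{-1}$, $\eta^{-1}$ and $B$ are bounded by fixed powers of $A$, so $2k+1\le\exp(A^C)$. ∎

**Proof of the theorem.** Fix a compact interval $J_0\subset I$. For $J\subset J_0$ define
$$\nu(J,N)=\max_{t\in J}\#\{M\le N:\ M\text{ is active at time }t\}.$$
By (10), $\nu(J,N)\le B$. We claim that
$$S_J\le S_0K^{\nu(J,N)}\quad\text{for every }N\text{-quiet }J\subset J_0. \tag{18}$$

If $N$ is so small that $|J_0|\le\tau N^{-2}$, this follows from Lemma 5. Now assume (18) for $N/2$, and let $J$ be $N$-quiet.

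- Suppose $N$ is inactive at some time in $J$. Then $J$ is $N/2$-quiet by Lemma 7(1). Since $\nu(J,N/2)\le\nu(J,N)$, the claim follows.
- Suppose $N$ is active throughout $J$. Then $0\le\nu(J',N/2)\le\nu(J,N)-1$ for every $J'\subset J$. Each interval $J'$ from Lemma 7(2) satisfies $S_{J'}\le S_0K^{\nu(J,N)-1}$, by Lemma 5 or by the induction hypothesis. There are at most $K$ of them, so the claim follows.

This proves (18) for all $N$.

Since $u(J_0)$ is compact in $\dot H^s$,
$$\sup_{t\in J_0}M^{-2/p}\|P_Mu(t)\|_\infty\lesssim\sup_{t\in J_0}\|P_Mu(t)\|_{\dot H^s}\longrightarrow0\qquad(M\to\infty).$$
So $J_0$ is $N$-quiet for large $N$, and (18) gives $S_{J_0}\le S_0K^B\le\exp(A^C)$ after enlarging $C$. As $J_0$ was arbitrary, $S_I\le\exp(A^C)$. Lemma 1(2) now gives global existence and scattering. ∎

## Appendix. Proof of Lemma 1

This is the standard local theory of Cazenave–Weissler [CW], written with differences. Let $n=\frac{2(d+2)}d$, so that $2<n<m$ and $(n,n)$ is admissible. Here $L^n$, $L^{n'}$ and $L^m$ denote spacetime norms. By (1) and Hölder,
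$$\|F(f)-F(g)\|_{L^{n'}}\lesssim\big(\|f\|_{L^m}^p+\|g\|_{L^m}^p\big)\|f-g\|_{L^n}. \tag{19}$$

**Part 1.** We have $\|D_yu(t)\|_2\lesssim|y|^s\|u(t)\|_{\dot H^s}$. So on compact time intervals $D_yu\in L^2_{t,x}\cap L^m\subset L^n$. On such an interval, containing a time $t_1$, Strichartz and (19) give
$$\|D_yu\|_X\lesssim\|D_yu(t_1)\|_2+\|u\|_{L^m}^p\|D_yu\|_{L^n}.$$
Divide $J$ into $O(1+S_J)$ intervals on which $\|u\|_{L^m}$ is small, absorb the last term, and iterate. This proves the bound on $D_yu$, after exhausting $J$ by compact intervals if necessary.

If $\psi$ is the kernel of $P_{\le1}$, then $P_{>1}u=-\int\psi(y)D_yu\,dy$. Hence $P_{>1}u\in X(J)$.

**Part 2.** By part 1, (19), Strichartz and (3),
$$\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{\dot H^s}\le C(S_I)\,S_{[t,t']}^{p/m}\,\|u(t_0)\|_{\dot H^s}.$$
Thus $e^{-it\Delta}u(t)$ converges in $\dot H^s$ at both ends of $I$. At an infinite endpoint this is scattering. At a finite endpoint, local existence would extend $u$ and contradict maximality.

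It remains to prove local existence for $u_0\in\dot H^s$. Put $g=e^{it\Delta}u_0$ and
$$\|f\|_Z=\|f\|_{L^m}+\Big(\int\|D_yf\|_{L^n}^2\frac{dy}{|y|^{d+2s}}\Big)^{1/2}.$$
Fix a small $\alpha>0$. By Strichartz, (3) and dominated convergence, $\|g\|_Z\le\alpha$ on some interval $[-T,T]$. The set $\{f\in g+L^n:\|f\|_Z\le2\alpha\}$ is complete in the $L^n$ metric, by Fatou's lemma.

For $f$ in this set,
$$|F(f)|\lesssim|P_{\le1}g|^{p+1}+|f-P_{\le1}g|^{p+1}\in L^1L^2+L^{n'}.$$
So $\mathcal Df=-i\int_0^te^{i(t-t')\Delta}F(f(t'))\,dt'$ belongs to $C_tL^2\cap X$. Strichartz and (19) give
$$\Big(\int\|D_y\mathcal Df\|_X^2\frac{dy}{|y|^{d+2s}}\Big)^{1/2}\lesssim\alpha^{p+1},\qquad \|\mathcal Df-\mathcal D\tilde f\|_{L^n}\lesssim\alpha^p\|f-\tilde f\|_{L^n}.$$
By (3), the first bound implies $\|\mathcal Df\|_Z\lesssim\alpha^{p+1}$. With dominated convergence it also gives $\mathcal Df\in C_t\dot H^s$. Hence $f\mapsto g+\mathcal Df$ is a contraction of the set, and its fixed point is a solution with datum $u_0$. ∎
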